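# A short proof of the inviscid limit for compressible viscoelastic flow with no-slip boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Wang and Xie on the inviscid limit of compressible viscoelastic flow in the half plane. The viscous force satisfies a transport equation with damping of order $1/\varepsilon$, and one estimate for that equation controls all normal derivatives. We work in the original coordinates and in ordinary Sobolev spaces, and we include the construction of the solutions.

## 1. The theorem and its earlier proofs

Let $\Omega=\{(x,y):y>0\}$, $p=\rho^\gamma$ and $L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$, where $\gamma\ge1$, $\mu>0$ and $\mu+\lambda>0$. With $D=\partial_t+u\cdot\nabla$, the problem for $U=(\rho,u,F)$ is

$$
\begin{gathered}
D\rho=-\rho\operatorname{div}u,\qquad DF=\nabla u\,F,\\
\rho Du+\nabla p-\operatorname{div}(\rho FF^\top)=\varepsilon Lu,\qquad u|_{y=0}=0,\qquad U(0)=U_0 .
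\end{gathered}\tag{1}
$$

The case $\varepsilon=0$ is ideal elastodynamics. The data satisfy

$$\rho\det F=1,\qquad \operatorname{div}(\rho F_1)=\operatorname{div}(\rho F_2)=0,\tag{2}$$

where $F_1,F_2$ are the columns of $F$. Put $V=(\rho-1,u,F-I)$.

**Norms.** Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Let $\partial=(\partial_t,\partial_x,\partial_y)$ and $Z=(\partial_t,\partial_x,\varphi(y)\partial_y)$. The weight $\varphi$ is positive for $y>0$, vanishes at $0$, and is bounded together with its derivatives up to order $m$. For multi-indices $\alpha=(\alpha_0,\alpha_1,\alpha_2)$, set

$$\|f\|_n^2=\sum_{|\alpha|\le n}\|\partial^\alpha f\|^2,\qquad \|f\|_{n,co}^2=\sum_{|\alpha|\le n}\|Z^\alpha f\|^2 .$$

Both norms include time derivatives. As in [WX], $U\in\Lambda^m(T)$ means that $\int_0^T\|\partial_y^kV\|_{m-k,co}^2<\infty$ for $k=0,1,2$, and

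$$
\begin{aligned}
N_m(t)={}&\sup_{[0,t]}\|V\|_{m,co}^2+\varepsilon\int_0^t\|\nabla u\|_{m,co}^2+\varepsilon\sum_{k=1,2}\sup_{[0,t]}\|\partial_y^k(\rho,F_{12})\|_{m-k,co}^2\\
&+\sum_{k=1,2}\int_0^t\Big(\|\partial_y^kV\|_{m-k,co}^2+\varepsilon^2\|\partial_y^{k+1}u\|_{m-k,co}^2\Big).
\end{aligned}
$$

Norms at $t=0$ are computed from the *jet* of the data. This is the list $V^{(j)}=\partial_t^jV(0)\in H^{m-j}_{\rm loc}(\Omega)$, $0\le j\le m$, obtained by formally differentiating the equations in time. It depends on $\varepsilon$. The jet is *compatible* if $u^{(j)}\in H^1_0(\Omega)$ for $j<m$.

**Theorem 1** (Wang–Xie for $m>8$, without the rate). *Let $m\ge4$ and let $\sigma_0$ be sufficiently small. Let $U_0$ satisfy (2). Suppose that for $0<\varepsilon<1$ its jet is compatible and*

$$\|V(0)\|_{m,co}^2+\|\partial_yV(0)\|_{m-1,co}^2+\|\partial_y\nabla V(0)\|_{m-2,co}^2\le\sigma_0.\tag{3}$$

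*Then for each $\varepsilon\in[0,1)$, problem (1) has a unique solution $U^\varepsilon\in\Lambda^m(1)$. For $0\le t\le1$,*

$$N_m(t)+\sum_{|\alpha|\le1}\|Z^\alpha(V^\varepsilon,\nabla V^\varepsilon)(t)\|_{L^\infty}^2\le C\sigma_0,\tag{4}$$

$$\|(U^\varepsilon-U^0)(t)\|_{W^{1,\infty}(\Omega)}\le C\varepsilon^{1-2/m}.\tag{5}$$

*The constant $C$ is independent of $\varepsilon$ and $\sigma_0$.*

Two points differ in form from [WX, Theorem 1.1]. Compatibility is implicit there. It is forced by the conclusion, since $N_m<\infty$ gives $\partial_t^ju\in C_tH_0^1$ for $j<m$. Also, the $L^\infty$ norms are printed there without squares. That form follows from (4) with a constant depending on the fixed number $\sigma_0$.

### Earlier proofs

Wang and Xie [WX] work in conormal spaces. They estimate the first normal derivative of each component separately, and then repeat the process for the second normal derivatives.

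The simplest earlier approach I know is that of Gu, Wang and Xie [GWX], which uses Lagrangian coordinates and ordinary Sobolev spaces. See also Gu and Lei [GL] for a free boundary problem. The result of [GWX] covers large data, three dimensions and Navier slip, which are not treated here. It is not literally Theorem 1. Its data are bounded in full Sobolev norms, and its unweighted bounds on top-order normal derivatives are $L^2$ in time.

Both papers use the fact that the elastic and viscous terms cooperate in the normal direction. For the density, this idea goes back to Matsumura and Nishida [MN]. We use the same mechanism, and the classical order of tangential derivatives before normal ones.

### What is new

The new step is to take the viscous force $S=\varepsilon Lu$ as the unknown. In the model $u_t=E+\varepsilon u_{yy}$, $E_t=u_{yy}$, the force $S=\varepsilon u_{yy}$ satisfies

$$S_t+\varepsilon^{-1}S=u_{tt},$$

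whose right side has no normal derivative. The corresponding equation for (1) treats all components and all orders at once. No Lagrangian reformulation, conormal calculus or Hardy inequality is needed.

The whole uniform estimate, which occupies Sections 3 and 4 of [WX], is Section 3 below. It gives the same bound as in the absence of a boundary.

**Theorem 2.** *Let $m\ge3$. There are $c_0,C>0$ with the following property. Let $0<\varepsilon\le1$ and $T>0$. Let $U_0$ satisfy (2) and have a compatible jet with $\|V(0)\|_m\le\delta$, where $(1+T)\delta\le c_0$. Then (1) has a solution on $[0,T]$ with*

$$X^2:=\sup_{[0,T]}\|V\|_m^2+\varepsilon\int_0^T\|\nabla u\|_m^2\le C\delta^2.\tag{6}$$

Neither (6) nor the rate (5) is part of the theorems of [WX, GWX]. The assumption $F_0|_{y=0}=I$ of [WX] is not needed.

## 2. Preliminaries

Implicit constants depend only on $m,\mu,\lambda,\gamma,\varphi$. The letter $\Phi$ denotes any tensor-valued function of $V$ that is smooth near $V=0$. We write $\Phi_0$ for one that vanishes at $V=0$. We abbreviate $L^2(0,T;H^k(\Omega))$ to $L^2H^k$, and similarly for other spaces.

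### Textbook facts

The embeddings $H^2\subset L^\infty$ and $H^1\subset L^r$ ($2\le r<\infty$), with the Leibniz rule, give

$$\|fg\|_n\lesssim\|f\|_a\|g\|_b,\qquad \|[\partial^\alpha,f]g\|\lesssim\|\partial f\|_a\|g\|_b\quad(|\alpha|\le n+1)\tag{7}$$

whenever $a,b\ge n$ and $a+b\ge n+2$. They also give $\|\Phi_0\|_n\lesssim\|V\|_n$ when $n\ge2$ and $\|V\|_n$ is small. We use three further linear facts.

**(T) Transport.** Let $u$ be bounded and Lipschitz, with $u|_{y=0}=0$. If $e,De\in L^2L^2$, then $e\in C_tL^2$ and
$$\tfrac12\tfrac d{dt}\|e\|^2=(De,e)+\tfrac12(e\operatorname{div}u,e).$$
This follows by integrating along characteristics. If also $u\in L^1H^{m+1}$ and $a,b\in L^1H^m$ have norms at most $1$, then $DY=aY+b$ is uniquely solvable in $C_tH^m$, with
$$\sup\|Y\|_{H^m}\lesssim\|Y(0)\|_{H^m}+\|b\|_{L^1H^m}.$$
See [BCD, §3.2], after extension to the plane.

**(P) Parabolic equations** [LM, Chapter 3]. Let $\varepsilon>0$, $f\in L^2H^{-1}$ and $w(0)\in L^2$. Then $w_t-\varepsilon Lw=f$ has a unique solution with $w\in L^2H^1_0$ and $w_t\in L^2H^{-1}$. Every function in this class lies in $C_tL^2$ and satisfies $\frac d{dt}\|w\|^2=2\langle w_t,w\rangle$.

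**(E) Elliptic regularity** [N]. If $w\in H_0^1$ and $Lw\in H^k$ with $k\ge0$, then $\|w\|_{H^{k+2}}\lesssim\|Lw\|_{H^k}+\|w\|$.

### Symmetric form

The equations for $\rho$ and $F$ imply
$$D(\rho\det F)=0,\qquad \partial_td_k+\operatorname{div}(d_ku)=0\quad\text{for }d_k=\operatorname{div}(\rho F_k).$$
Hence (2) propagates. This holds for jets, and by (T) for bounded Lipschitz solutions with $V\in H^1((0,T)\times\Omega)$. We may therefore replace the momentum equation by

$$Q=E+S,\qquad Q:=\rho Du,\quad E:=\rho\sum_kF_k\cdot\nabla F_k-\nabla p,\quad S:=\varepsilon Lu.\tag{8}$$

In particular, $Q$, $E$ and $S$ all have the form $\Phi\,\partial V$.

The system now reads $\mathcal A_VV=(0,\varepsilon Lu,0)$, where for $W=(\theta,w,G)$

$$\mathcal A_VW=\Big(\frac{p'}\rho D\theta+p'\operatorname{div}w,\ \ \rho Dw+p'\nabla\theta-\rho\sum_kF_k\cdot\nabla G_k,\ \ \rho DG_k-\rho F_k\cdot\nabla w\Big).$$

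**Lemma 3.** *Let $V$ be Lipschitz and small in $L^\infty$, with $u|_{y=0}=0$, and let $\varepsilon\ge0$. Suppose $W\in C_tL^2$, $w\in L^2H^1_0$ and $\mathcal A_VW=(0,\varepsilon Lw,0)+g$ with $g\in L^2L^2$. Then*

$$\|W(t)\|^2+\varepsilon\int_0^t\|\nabla w\|^2\lesssim\|W(0)\|^2+\int_0^t\big(\|\partial V\|_{L^\infty}\|W\|^2+\|g\|\|W\|\big).$$

*Proof.* Pair the equation with $W$. This is justified by (T) and (P), since $D\theta,DG\in L^2L^2$ and $w_t\in L^2H^{-1}$. The terms coupling $w$ to $\theta$ and $G$ cancel after one integration by parts, up to derivatives of the coefficients. There is no boundary term, because $w\in H_0^1$. Finally, $-\langle Lw,w\rangle\ge\mu\|\nabla w\|^2$. ∎

### Two identities

The first identity says that the viscous force and the tangential derivatives determine the normal derivative. For small $|V|$,

$$\partial_yV=\Phi\,\partial_tV+\Phi\,\partial_xV+\Phi\,S.\tag{9}$$

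To see this, consider the equation for $F_2$, the equation $E=Q-S$, the two divergence constraints, and $\partial_y(\rho\det F)=0$. They are seven linear equations for the seven components of $\partial_yV$. At $V=0$, the terms containing $\partial_yV$ are the $y$-derivatives of
$$u_1,\quad u_2,\quad F_{12},\quad F_{22}-\gamma\rho,\quad F_{21},\quad F_{22}+\rho,\quad \rho+F_{11}+F_{22}.$$
These linear forms are independent, so the system is invertible for small $|V|$.

The second identity compares $DE$ with $Lu$. The equations for $\rho$ and $F$ give
$$DE=\rho\sum_{i,j}(FF^\top)_{ij}\partial_i\partial_ju+\rho p'\nabla\operatorname{div}u+\Phi\,\nabla V\,\nabla u.$$
At $V=0$ the second-order part is $\Delta u+\gamma\nabla\operatorname{div}u$, in which $\partial_y^2u$ has the coefficient $\operatorname{diag}(1,1+\gamma)$. On the other hand,

$$Lu=\operatorname{diag}(\mu,2\mu+\lambda)\,\partial_y^2u+B\,\partial_x\nabla u\tag{10}$$

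with a constant tensor $B$. Let $K=\operatorname{diag}\big(\frac1\mu,\frac{1+\gamma}{2\mu+\lambda}\big)$, which is positive definite. Then, with another constant tensor $B'$,

$$DE=\varepsilon^{-1}KS+R,\qquad R=B'\partial_x\nabla u+\Phi_0\nabla^2u+\Phi\,\nabla V\,\nabla u.\tag{11}$$

Since $E=Q-S$, this is the damped transport equation $DS+\varepsilon^{-1}KS=DQ-R$.

## 3. The uniform estimate

Let $m\ge3$ and $0<\varepsilon\le1$. Call a solution of (1)–(2) *regular* if $\partial^\alpha V\in C_tL^2$ and $\partial^\alpha\nabla u\in L^2L^2$ for $|\alpha|\le m$. Let $X$ be as in (6).

**Proposition 4.** *A regular solution on $[0,T]$ with $X$ sufficiently small satisfies*
$$X^2\lesssim\Theta:=\|V(0)\|_m^2+(1+T)X^3.$$

*Proof.* We show by induction on $k=0,\dots,m$ that

$$\sup_{[0,T]}\|\partial^\alpha V\|^2+\varepsilon\int_0^T\|\nabla\partial^\alpha u\|^2\lesssim\Theta\qquad\text{for }|\alpha|\le m,\ \alpha_2\le k.\tag{$I_k$}$$

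If $\alpha_2=0$, then $\partial^\alpha u\in L^2H_0^1$. Lemma 3 applies to $W=\partial^\alpha V$, with $\|g\|\lesssim X^2$ by (7). This proves $(I_0)$.

Assume $(I_k)$. Fix $\beta$ with $|\beta|\le m-1$ and $\beta_2=k$, and put $(q,e,s)=\partial^\beta(Q,E,S)$. It suffices to prove

$$\sup_{[0,T]}\|s\|^2+\varepsilon^{-1}\int_0^T\|s\|^2\lesssim\Theta.\tag{12}$$

Indeed, (9) and (10) give
$$\|\partial^\beta\partial_yV\|\lesssim\|\partial^\beta\partial_tV\|+\|\partial^\beta\partial_xV\|+\|s\|+X^2,$$
$$\|\nabla\partial^\beta\partial_yu\|\lesssim\varepsilon^{-1}\|s\|+\|\nabla\partial^\beta\partial_xu\|,$$
so (12) and $(I_k)$ imply $(I_{k+1})$.

Apply $\partial^\beta$ to (11). With $r=\partial^\beta R-[\partial^\beta,u]\cdot\nabla E$, we obtain

$$De=\varepsilon^{-1}Ks+r,\qquad\text{that is,}\qquad Ds+\varepsilon^{-1}Ks=\partial_tq+u\cdot\nabla q-r.\tag{13}$$

Note that $Q=\partial_tu+\Phi_0\,\partial u$. The linear parts of $r$ and $\nabla q$ are therefore $B'\nabla\partial^\beta\partial_xu$ and $\nabla\partial^\beta\partial_tu$, and both are controlled by $(I_k)$. By (7), the remaining parts have $L^2$ norm $\lesssim X\|\nabla u\|_m+X^2$. Likewise $\|q\|\lesssim\|\partial^\beta\partial_tu\|+X^2$. Hence

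$$\sup_{[0,T]}\|q\|^2+\varepsilon\int_0^T\big(\|\nabla q\|^2+\|r\|^2\big)\lesssim\Theta.\tag{14}$$

The same bound holds for every multi-index $\beta'$ with $|\beta'|\le m-1$ and $\beta_2'\le k$. Pairing (13) with $s$ gives

$$\tfrac12\tfrac d{dt}\|s\|^2+\varepsilon^{-1}(Ks,s)=(u\cdot\nabla q-r,s)+\tfrac12(s\operatorname{div}u,s)+J,\tag{15}$$

where formally $J=(\partial_tq,s)$. We have $\|s(0)\|\lesssim\|V(0)\|_m$ and $|(s\operatorname{div}u,s)|\lesssim X^3$. The first term on the right is handled by Young's inequality, the damping term and (14). It remains to justify (15) and to estimate $J$.

*Case 1: $\partial^\beta$ contains a space derivative.* Then $\partial_tq$ is a component of $\nabla\partial^{\beta'}Q$ for some $\beta'$ as above, so $\varepsilon\int\|\partial_tq\|^2\lesssim\Theta$. Thus (T) justifies (15), and $J$ is handled like the first term.

*Case 2: $\partial^\beta=\partial_t^j$.* Then $q\in L^2H^1_0$, because $Q$ vanishes on the boundary. Also $\partial_ts=\varepsilon L\partial_t^{j+1}u\in L^2H^{-1}$. We claim that (15) holds with
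$$J=\tfrac d{dt}(q,s)-\langle\partial_ts,q\rangle.$$
By (13), $\partial_tq\in L^2H^{-1}$. So (P) and $De=Dq-Ds$ give
$$(De,q)=\tfrac12\tfrac d{dt}\|q\|^2-\tfrac12(q\operatorname{div}u,q)-\langle\partial_ts,q\rangle+(s,u\cdot\nabla q+q\operatorname{div}u).$$
Insert this and $(De,s)=\varepsilon^{-1}(Ks,s)+(r,s)$ into identity (T) for $e=q-s$. The result is the claim.

Now $|\langle\partial_ts,q\rangle|\lesssim\varepsilon\|\nabla\partial_t^{j+1}u\|\,\|\nabla q\|$. By $(I_0)$ and (14),
$$\Big|\int_0^tJ\Big|\le\tfrac14\|s(t)\|^2+C\Theta.$$

In both cases, integrating (15) gives (12). ∎

## 4. Existence

This is a standard fixed point argument, on a time interval of length proportional to $\varepsilon$.

**Lemma 5.** *There is $c>0$ with the following property. If the data satisfy (2) and have a compatible jet with $\|V(0)\|_m\le\delta$ and $\delta$ small, then there is a regular solution on $[0,\tau]$, $\tau=c\varepsilon$, with this jet and with $X\lesssim\delta$.*

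*Proof.* Write (8) as
$$u_t-\varepsilon Lu=\mathcal N(V):=\varepsilon(\rho^{-1}-1)Lu+\rho^{-1}E-u\cdot\nabla u=\varepsilon\Phi_0\nabla^2u+\Phi\nabla V.$$
We iterate on the right side. For $j<m$, put $f^{(j)}=u^{(j+1)}-\varepsilon Lu^{(j)}$. Since $S=\Phi\,\partial V$, we have $\|f^{(j)}\|_{H^{m-1-j}}\lesssim\delta$. Let $\mathcal B$ be the set of $f$ with
$$[f]^2:=\int_0^\tau\big(\|f\|_{m-1}^2+\|\partial_t^mf\|_{H^{-1}}^2\big)\le\varepsilon\delta^2,\qquad\partial_t^jf(0)=f^{(j)}\quad(j<m).$$
This is a closed, bounded, convex subset of a Hilbert space. It is therefore weakly compact, and hence complete in the weaker norm of $L^2H^{-1}$.

To see that $\mathcal B$ is nonempty for small $c$, extend the $f^{(j)}$ to the plane and take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Define $f$ by
$$\hat f(t,\xi)=\chi\big(t\sqrt{1+|\xi|^2}\big)\sum_{j<m}\frac{t^j}{j!}\widehat{f^{(j)}}(\xi).$$
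It has the required traces, and $[f]^2\lesssim\tau\delta^2$.

*The velocity.* Let $f\in\mathcal B$. For $j\le m$, let $w_j$ be the solution in (P) with source $\partial_t^jf$ and initial value $u^{(j)}$. By compatibility, $u^{(j)}+\int_0^tw_{j+1}$ solves the same problem as $w_j$ when $j<m$. So $w_j=\partial_t^ju$, where $u=w_0$. The energy identity gives
$$\sup\|\partial_t^ju\|^2+\varepsilon\int_0^\tau\|\nabla\partial_t^ju\|^2\lesssim\delta^2\qquad(j\le m).$$
Apply (E) to $\varepsilon L\partial_t^ju=\partial_t^{j+1}u-\partial_t^jf$ for $j=m-1,\dots,0$. This shows that $\partial^\alpha\nabla u\in L^2L^2$, and hence $\partial^\alpha u\in C_tL^2$, for $|\alpha|\le m$.

Put $M=\sup\|u\|_m$ and $N^2=\varepsilon\int_0^\tau\|\nabla u\|_m^2$. The same elliptic estimates give $N\lesssim\delta+\sqrt c\,M$. Integrating in time the derivatives that contain a space derivative gives $M\lesssim\delta+\sqrt c\,N$. Thus $M+N\lesssim\delta$ for small $c$.

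*The density and deformation.* With this $u$, solve the linear transport equations for $Y=(\rho-1,F-I)$. Since $\|u\|_{L^1H^{m+1}}\lesssim\delta$, (T) gives $Y\in C_tH^m$ with norm $\lesssim\delta$. By the equations and induction on $j$, we get $\partial_t^jY\in C_tH^{m-j}$ with norm $\lesssim\delta$ and with the prescribed initial value. So $V$ has the prescribed jet, and $X\lesssim\delta$.

*The map $f\mapsto\mathcal N(V)$ preserves $\mathcal B$.* The traces are correct because the jet is. By (7), and because Lipschitz functions multiply $H^{-1}$,
$$\|\Phi\nabla b\|_{m-1}+\|\partial_t^m(\Phi\nabla b)\|_{H^{-1}}\lesssim(|\Phi(0)|+\delta)\|b\|_m.$$
Taking $b=\varepsilon\nabla u$ and $b=V$ gives $[\mathcal N(V)]\lesssim(\delta+\sqrt c)\sqrt\varepsilon\,\delta$. This is at most $\sqrt\varepsilon\,\delta$ for small $c$ and $\delta$.

*The map is a contraction.* Let $f,\bar f\in\mathcal B$ and $d=\|f-\bar f\|_{L^2H^{-1}}$. The energy identities in (P) and (T) give
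$$\sup\|V-\bar V\|+\sqrt\varepsilon\,\|\nabla(u-\bar u)\|_{L^2L^2}\lesssim d/\sqrt\varepsilon.$$
Moreover $\|\nabla^2\bar u\|_{L^2L^\infty}\lesssim\delta/\sqrt\varepsilon$. Therefore
$$
\begin{aligned}
\|\mathcal N(V)-\mathcal N(\bar V)\|_{L^2H^{-1}}&\lesssim\varepsilon\delta\|\nabla(u-\bar u)\|_{L^2L^2}+(\sqrt\varepsilon\,\delta+\sqrt\tau)\sup\|V-\bar V\|\\
&\lesssim(\delta+\sqrt c)\,d.
\end{aligned}
$$
The fixed point solves (8) and the transport equations. Since (2) propagates, it solves (1). ∎

**Proof of Theorem 2.** Write Proposition 4 as $X^2\le C_1(\delta^2+(1+T)X^3)$ with $C_1\ge1$. Suppose we have a regular solution on $[0,T']$, where $0\le T'<T$, with $X^2\le2C_1\delta^2$. For $T'=0$ this is the hypothesis.

The jet at $T'$ is compatible, so Lemma 5 extends the solution to time $\min(T,T'+c\varepsilon)$. The extension is regular because the jets match, and it satisfies $X\le C_2\delta$ for a fixed $C_2$. If $c_0$ is small, then $C_1C_2(1+T)\delta\le\frac12$, and Proposition 4 restores the bound $X^2\le2C_1\delta^2$. We reach $T$ in finitely many steps. ∎

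## 5. The initial data

Hypothesis (3) controls only two unweighted normal derivatives. Because $U_0$ does not depend on $\varepsilon$, it in fact controls all of them. In this section every quantity is evaluated on the jet at $t=0$.

**Lemma 6.** *Under the hypotheses of Theorem 1, $\|V(0)\|_m\lesssim\delta:=\sqrt{\sigma_0}$ for all $\varepsilon\in(0,1)$.*

*Proof.* By (3),

$$\|\partial^\alpha V\|\le\delta\qquad\text{for }|\alpha|\le m,\ \alpha_2\le2.\tag{16}$$

The recursion defining the jet shows that $V^{(j)}$ is a polynomial in $\varepsilon$ of degree at most $j$. This has two consequences. By Lagrange interpolation at $m+1$ fixed points, it suffices to prove the lemma for $\varepsilon\in[\frac12,1)$. Also, letting $\varepsilon\to0$ gives a jet of the inviscid system that satisfies (16).

*First take $\varepsilon=0$,* so that $S=0$ in (9). We have $\|V\|_2\lesssim\delta$. Suppose $\|V\|_n\lesssim\delta$ with $2\le n<m$. For $|\beta|=n$, identity (9) gives
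$$\|\partial^\beta\partial_yV\|\lesssim\|\partial^\beta\partial_tV\|+\|\partial^\beta\partial_xV\|+\delta.$$
If $n\ge3$, the commutators are bounded by (7). If $n=2$, we use instead
$$\|\partial V\|_{L^\infty}\lesssim\sum_{a,b\le1}\|\partial_x^a\partial_y^b\partial V\|\lesssim\delta.$$
Induction on the number of $y$-derivatives gives $\|V\|_{n+1}\lesssim\delta$. In particular $\|V^{(0)}\|_{H^m}\lesssim\delta$, and $V^{(0)}$ does not depend on $\varepsilon$.

*Now take $\varepsilon\in[\frac12,1)$.* The last bound and (16) give $\|V\|_3\lesssim\delta$. Suppose $\|V\|_n\lesssim\delta$ with $3\le n<m$. Then $\|Lu\|_{n-1}\le2\|S\|_{n-1}\lesssim\delta$. By (10) and induction on the number of $y$-derivatives, $\|u\|_{n+1}\lesssim\delta$.

For $Y=(\rho-1,F-I)$, the equation $\partial_tY=-u\cdot\nabla Y+\Phi\nabla u$ and (7) then give
$$\|\partial^\beta\partial_tY\|\lesssim\|\partial^\beta\nabla Y\|+\delta\qquad(|\beta|=n).$$
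Induction on the number of time derivatives, starting from $\|V^{(0)}\|_{H^m}\lesssim\delta$, gives $\|Y\|_{n+1}\lesssim\delta$. Hence $\|V\|_{n+1}\lesssim\delta$. ∎

If the hypotheses of Theorem 1 are assumed only for $0<\varepsilon<\varepsilon_0$, polynomial interpolation extends them to $(0,1)$, with $\sigma_0$ multiplied by a constant $C(m,\varepsilon_0)$. So that version is covered too.

## 6. Proof of Theorem 1

**Existence and bounds.** For $0<\varepsilon<1$, Lemma 6 and Theorem 2 give a solution on $[0,1]$ with $X^2\lesssim\sigma_0$. Since $\|f\|_{n,co}\lesssim\|f\|_n$, it lies in $\Lambda^m(1)$, and every term of $N_m$ is $\lesssim X^2$. The $L^\infty$ norms in (4) are $\lesssim\|V\|_4$. This proves (4).

**The limit.** Let $V,V'$ be solutions with viscosities $\varepsilon,\varepsilon'$ and the same data. Then $W=V-V'$ satisfies the equation of Lemma 3 with $W(0)=0$ and

$$g=(\mathcal A_{V'}-\mathcal A_V)V'+\big(0,(\varepsilon-\varepsilon')Lu',0\big).\tag{17}$$

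For the solutions just constructed, $\|g\|\lesssim\|W\|+|\varepsilon-\varepsilon'|$. Gronwall's inequality gives $\sup\|W\|\lesssim|\varepsilon-\varepsilon'|$. By the Gagliardo–Nirenberg inequality,
$$\|W\|_{W^{1,\infty}}\lesssim\|W\|^{1-2/m}\|W\|_{H^m}^{2/m}\lesssim|\varepsilon-\varepsilon'|^{1-2/m}.$$
So $V^\varepsilon$ converges in $C([0,1];L^2\cap W^{1,\infty})$ to a limit $V^0$, at the rate (5). This convergence lets us pass to the limit in the equations and in the initial and boundary conditions. By weak lower semicontinuity, $\|V^0\|_m^2\lesssim\sigma_0$ on $[0,1]$. Thus $U^0\in\Lambda^m(1)$ solves (1) with $\varepsilon=0$ and satisfies (4).

**Uniqueness.** Let $U'\in\Lambda^m(1)$ be any solution with the same data and the same $\varepsilon\in[0,1)$. Since $m\ge4$, the derivatives $\partial_t^a\partial_x^b\partial_y^c(V',\partial V')$ with $a,b,c\le1$ lie in $L^2L^2$. The one-dimensional Sobolev inequality in each variable shows that $V'$ is bounded and Lipschitz.

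Consequently $U'$ satisfies (2), and $\rho'$ is bounded away from zero by integration along characteristics. Now (17) with $\varepsilon'=\varepsilon$ gives $\|g\|\le C(U')\|W\|$. Lemma 3 and Gronwall's inequality give $W=0$. ∎
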